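\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\NP}{{\bf NP}}
\newcommand{\ctr}{\operatorname{ctr}}
\newcommand{\Copt}{\mathcal{C}^*}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{$k$-Median and $k$-Means under Perturbation Stability Below Two}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A clustering instance is $\alpha$-perturbation resilient if its optimal partition survives every distortion of the distances by factors between $1$ and $\alpha$. Awasthi, Blum and Sheffet solved such instances in polynomial time for $\alpha=3$ when centers are data points, and for $\alpha=2+\sqrt3$ when Steiner points are allowed. Later work lowered these factors to $2$ and $3$, which is as far as arguments based on center proximity can go. In this paper we go below both. Without Steiner points, we find the optimal $k$-median clustering for $\alpha=(1+\sqrt5)/2\approx1.618$ and the optimal $k$-means clustering for $\alpha=\sqrt3$. With Steiner points the factors are $2.21$ and $2.29$, and for Euclidean $k$-means in any dimension the factor is $2.3$. The algorithm is deterministic, and $k$ is part of the input. Its analysis needs resilience only against solutions that exchange at most two centers. We show that under this weaker condition the golden ratio is the exact threshold for $k$-median without Steiner points: below it the problem is \NP-hard.
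\end{abstract}

\section{Introduction}

A standard way to cluster a data set is to choose $k$ centers and charge each point for its distance to the closest one. Adding up the distances gives the $k$-median objective, and adding up their squares gives $k$-means. Both are \NP-hard to optimize. However, the distances in an application are usually only a rough model of dissimilarity, and an optimum that depends on their exact values is of little use. Bilu and Linial~\cite{BL} therefore proposed studying instances whose optimum is unaffected by bounded multiplicative errors in the input.

Awasthi, Blum and Sheffet~\cite{ABS} showed that for center-based clustering, resilience to a constant factor already gives a polynomial-time algorithm. Their factor is $3$ if centers must be data points and $2+\sqrt3$ otherwise. The first was reduced to $1+\sqrt2$ by Balcan and Liang~\cite{BalcanLiang}, and then to $2$ by Angelidakis, Makarychev and Makarychev~\cite{AMM,MM}. A variant of the last algorithm reduces the second factor to $3$~\cite[Section~9.2]{Ang}.

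All of these algorithms rest on \emph{center proximity}: each point is more than $\alpha$ times closer to its own center than to any other. This property cannot give more, since $k$-median is \NP-hard under center proximity for every $\alpha<2$~\cite{BR}, and for every $\alpha<3$ with Steiner points~\cite{ABS}. Awasthi et al.\ asked whether other consequences of resilience could lead to better factors. We show that they do.

\subsection{Main Result}

An instance consists of a metric space $(S,d)$, a set $X\subseteq S$ of $n$ data points, a set $F\subseteq S$ of allowed centers, and an integer $k$. Unless stated otherwise, $F$ is finite and listed in the input. If $F=X$ the instance has \emph{no Steiner points}. For a fixed integer $p\ge1$, a partition $\mathcal C$ of $X$ into $k$ nonempty clusters has cost
\[
\Phi(\mathcal C)=\sum_{C\in\mathcal C}\ \min_{f\in F}\ \sum_{x\in C}d(x,f)^p .
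\]
This is $k$-median for $p=1$ and $k$-means for $p=2$. We use the notion of resilience of~\cite{ABS}.

\begin{definition}
An \emph{$\alpha$-perturbation} of $d$ is any function $d'$ on $S\times S$ with $d\le d'\le\alpha d$. An instance is \emph{$\alpha$-perturbation resilient} if one partition $\Copt$ is the unique optimal clustering under every $\alpha$-perturbation.
\end{definition}

Only the partition has to be preserved. The best centers of its clusters may change with the perturbation.

\begin{theorem}\label{thm:main}
There is a deterministic polynomial-time algorithm that finds the optimal clustering of every $\alpha$-perturbation resilient instance, provided $\alpha$ is at least the value given below.
\begin{center}
\begin{tabular}{l|cc|c}
 & $k$-median & $k$-means & previous best\\\hline
no Steiner points & $(1+\sqrt5)/2$ & $\sqrt3$ & $2$\\
Steiner points & $2.21$ & $2.29$ & $3$
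\end{tabular}
\end{center}
For every other fixed $p$, the same holds for some $\alpha<2$ without Steiner points and for some $\alpha<3$ with them.
\end{theorem}

Unlike the earlier results, this one cannot hold for all center-based objectives, because $k$-center is hard for every $\alpha<2$ unless $\NP={\bf RP}$~\cite{BHW}. Two further settings are covered at a small loss in the constants.

\begin{theorem}\label{thm:ext}
The optimal clustering can also be found in polynomial time for:
\begin{enumerate}
\item[(a)] $2.3$-perturbation resilient instances of $k$-means with $F=S=\mathbb R^m$, where $m$ is part of the input;
\item[(b)] instances without Steiner points that are only assumed resilient to \emph{symmetric} $\alpha$-perturbations, with $\alpha=1.9$ for $k$-median and $\alpha=1.95$ for $k$-means.
\end{enumerate}
\end{theorem}

The algorithm of~\cite{AMM} needs resilience only to perturbations that are themselves metrics. We do not improve its factor under that weaker assumption.

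Our starting point is that resilience relates distant parts of an instance. Even after a perturbation, opening a new center anywhere must save less than it costs to close the most dispensable optimal center. So a single number separates what false centers can save from what true centers are worth. The algorithm, given in Section~\ref{sec:alg}, uses this in three steps. First it attaches to each possible center one candidate cluster, which is correct if the center is a true one. Next it goes over pairs of centers from the farthest to the closest, and determines which of them compete for the same cluster. Finally it compares competitors two at a time, by a rule that always favors the true center.

The analysis only considers solutions with at most two non-optimal centers. In Section~\ref{sec:barriers} we show that no analysis confined to a bounded number of such centers can improve on $(1+\sqrt5)/2$, unless ${\bf P}=\NP$.

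\subsection{Related work}

Smaller factors were known in restricted metrics. Friggstad, Khodamoradi and Salavatipour~\cite{FKS} solve $k$-median and $k$-means for every fixed $\alpha>1$ in bounded doubling dimension, when the optimal centers are stable too. They also show that in high dimension $k$-means is hard for some $\alpha>1$, unless $\NP={\bf RP}$, using a hypothesis later proved by Paradise~\cite{Par}. In general metrics, Cohen-Addad and Schwiegelshohn~\cite{CS} show that local search succeeds for $\alpha>3$. Angelidakis~\cite[Chapter~9]{Ang} constructs resilient $k$-median instances on which the standard linear program is not integral. The constants $(1+\sqrt5)/2$ and $2$ of our Theorem~\ref{thm:hard} already arise in those examples.

The work closest to ours in its use of resilience is that of Ravichandran and Reyzin~\cite{RR}, who solve sum-of-radii clustering for every fixed $\alpha>1$. They start from the principle that a cheap merge in one place would pay for a split in another, and Corollary~\ref{cor:split} is the counterpart of their inequality for our objectives. They go on to bound the treewidth of an auxiliary graph, which plays no role here. We also borrow two standard devices from approximation algorithms. Lemma~\ref{lem:reroute} reroutes the points of a closed center as in the analysis of local search~\cite{Arya,GT}, and we rate a center by adding up contributions from nearby points, much as Mettu and Plaxton do~\cite{MP}.

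\section{Proof of Main Theorem}

We assume $2\le k<n$, as the other cases are trivial. Write $c(x,f)=d(x,f)^p$, $\beta=\alpha^p$ and $a^+=\max\{a,0\}$. Let $c(x,O)=\min_{f\in O}c(x,f)$, with $c(x,\emptyset)=\infty$. Fix an order on $F$, and let $\ctr(C)$ be the first $f\in F$ that minimizes $\sum_{x\in C}c(x,f)$. Running times count arithmetic operations and comparisons.

\subsection{Properties of Perturbation Resilient Instances}\label{sec:prop}

An \emph{assignment} is a map $\sigma:X\to F$ that uses at most $k$ centers. It induces a partition of $X$, and its cost is $\sum_x c(x,\sigma(x))$. Given a perturbation, $\Phi'(\Copt)$ denotes the perturbed cost of $\Copt$, with the best perturbed center for each cluster.

\begin{fact}\label{fact:basic}
Under any $\alpha$-perturbation, an assignment that does not induce $\Copt$ costs more than $\Phi'(\Copt)$.
\end{fact}
\begin{proof}
Suppose $\sigma$ costs at most $\Phi'(\Copt)$. Then every refinement of its partition into $k$ parts is optimal, and so equals $\Copt$. As $k<n$, a partition with fewer than $k$ parts has at least two such refinements. Hence $\sigma$ induces $\Copt$.
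\end{proof}

In particular, the centers $\ctr(C)$ for $C\in\Copt$ are distinct. We call them the \emph{true centers}, denote their set by $T$, and write $C^*_t$ for the cluster of $t\in T$.

All our perturbations have the same form. Certain ordered pairs $(x,f)$ are \emph{discounted} and keep the cost $c(x,f)$, while all others cost $\beta c(x,f)$. Discounts may change the best center of a cluster, and the next definition keeps track of this.

\begin{definition}
A point $f\in F$ \emph{captures} $C^*_t$ \emph{via} $A\subseteq C^*_t$ if
\[
\sum_{x\in A}c(x,f)+\beta\sum_{x\in C^*_t\setminus A}c(x,f)\ \le\ \beta\sum_{x\in C^*_t}c(x,t).
\]
A \emph{reference solution} chooses such a pair $(f,A)$ for each optimal cluster. For $x$ in that cluster we set $\rho(x)=f$, and we set $u(x)=c(x,f)$ if $x\in A$ and $u(x)=\beta c(x,f)$ otherwise. The \emph{standard} reference solution chooses $(t,\emptyset)$ for every $C^*_t$.
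\end{definition}

For the standard reference solution, the following lemma is the center proximity property of~\cite{ABS}.

\begin{lemma}\label{lem:prox}
The $k$ centers of a reference solution are distinct, and $u(x)<c(x,v)$ for every $x\in X$ and every reference center $v\ne\rho(x)$.
\end{lemma}
\begin{proof}
Discount $A\times\{f\}$ for each chosen pair $(f,A)$. On $C^*_t$, any center other than the chosen one costs at least $\beta\sum_{x\in C^*_t}c(x,t)$. So $\rho$ has cost $\sum_xu(x)=\Phi'(\Copt)$, and by Fact~\ref{fact:basic} its centers are distinct.

Now discount $(x,v)$ as well. If $v$ becomes a best center for the cluster of $x$, then sending that whole cluster to $v$ merges two clusters at total cost $\Phi'(\Copt)$, contrary to Fact~\ref{fact:basic}. So $\Phi'(\Copt)$ is unchanged. Moving only $x$ to $v$ changes the partition, and must therefore increase the cost.
\end{proof}

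\begin{lemma}\label{lem:exchange}
Fix a reference solution with center set $R$, a point $f\in F\setminus R$, and a set $A\subseteq X$. Assume that no $C\in\Copt$ meeting $A$ is captured by $f$ via $A\cap C$. Let $w(x)=c(x,f)$ for $x\in A$ and $w(x)=\beta c(x,f)$ otherwise. Given an assignment $\sigma$ into $R\cup\{f\}$, charge each point $x$ the price $u(x)$ if $\sigma(x)=\rho(x)$, the price $w(x)$ if $\sigma(x)=f$, and the price $c(x,\sigma(x))$ otherwise.

Then the total price is at least $\sum_xu(x)$. It is strictly larger if $\sigma$ does not induce $\Copt$, or if $\sigma$ sends some $x$ to $R\setminus\{\rho(x)\}$.
\end{lemma}
\begin{proof}
Discount the pairs of the reference solution, the pairs in $A\times\{f\}$, and all $(x,v)$ with $v\in R\setminus\{\rho(x)\}$. The prices are exactly the perturbed costs. On $C^*_t$, every center outside $R$ costs at least $\beta\sum_{x\in C^*_t}c(x,t)$; for $f$ this is the assumption. By Lemma~\ref{lem:prox}, the reference centers of other clusters cost strictly more than the chosen one. Hence $\Phi'(\Copt)=\sum_xu(x)$, and the claims hold when $\sigma$ induces $\Copt$. Otherwise apply Fact~\ref{fact:basic}.
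\end{proof}

The \emph{closing cost} of a reference center $v$ is
\[
\mu(v)=\sum_{x:\,\rho(x)=v}\bigl(c(x,R\setminus\{v\})-u(x)\bigr).
\]
Every term of this sum is positive, by Lemma~\ref{lem:prox}.

\begin{corollary}\label{cor:split}
In the setting of Lemma~\ref{lem:exchange}, $\sum_{x\in X}(u(x)-w(x))^+<\mu(v)$ for every $v\in R$.
\end{corollary}
\begin{proof}
Send $B=\{x:w(x)<u(x)\}$ to $f$, send the remaining points of $v$'s cluster to their nearest centers in $R\setminus\{v\}$, and leave all others in place. By Lemma~\ref{lem:exchange}, the left-hand side is at most the sum of the terms of $\mu(v)$ with $x\notin B$. If $B$ meets $v$'s cluster, that sum is less than $\mu(v)$. If it does not, the inequality of Lemma~\ref{lem:exchange} is strict.
\end{proof}

The numerical value of $\alpha$ enters only through the following conditions.

\begin{definition}\label{def:adm}
Put $\kappa=1/\alpha$ in the case without Steiner points, and $\kappa=1$ in the Steiner case. Consider the inequalities
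\begin{align}
((1+\kappa)a+\kappa b)^p&\le\eta\beta a^p+(\beta-\eta)b^p &&\text{for all }a,b\ge0,\label{eq:K}\\
(1+a)^p-\beta a^p&\le\beta(\alpha-1-a)^p-a^p &&\text{for }0\le a\le1/(\alpha-1).\label{eq:L}
\end{align}
Without Steiner points, $\alpha$ is \emph{admissible} if \eqref{eq:K} holds with $\eta=1$. In the Steiner case, $\alpha$ is \emph{admissible} if $\alpha>2$, \eqref{eq:K} holds with some constant $0<\eta<1$, and \eqref{eq:L} holds.
\end{definition}

\begin{fact}\label{fact:adm}
The four values in Theorem~\ref{thm:main} are admissible. For every $p$, some $\alpha<2$ is admissible without Steiner points, and some $\alpha<3$ is admissible with them.
\end{fact}
\begin{proof}
Let $p=1$. For $\alpha=(1+\sqrt5)/2$ we have $1+1/\alpha=\alpha$, so \eqref{eq:K} is an identity. For $\alpha=2.21$ and $\eta=0.999$, \eqref{eq:K} holds coefficient by coefficient. Inequality \eqref{eq:L} is linear in $a$. At the two endpoints it reads $\alpha(\alpha-1)\ge1$ and $\alpha(\alpha-1)^2\ge\alpha+1$, and both hold.

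Let $p=2$. By Cauchy--Schwarz, \eqref{eq:K} follows from $(1+\kappa)^2/(\eta\beta)+\kappa^2/(\beta-\eta)\le1$. The left side is below $0.997$ for $\alpha=\sqrt3$, and below $0.9992$ for $\alpha=2.29$ and $\eta=0.999$. For $\alpha=2.29$, the right side of \eqref{eq:L} exceeds the left by at least $8.4a^2-15.6a+7.7$, which has negative discriminant.

For general $p$, convexity bounds the left side of \eqref{eq:K} by $(1+2\kappa)^{p-1}((1+\kappa)a^p+\kappa b^p)$. At $(\alpha,\kappa)=(2,\frac12)$ and at $(3,1)$, the two coefficients are strictly less than $\beta$ and $\beta-1$. At $\alpha=3$, \eqref{eq:L} is strict too, since $(1+a)^p+a^p\le2(3/2)^p<3^p(2-a)^p$ for $a\le\frac12$. By continuity we may decrease $\alpha$ slightly, and in the Steiner case take $\eta$ slightly below $1$.
\end{proof}

Resilience for one factor implies resilience for all smaller ones, so from now on we assume that $\alpha$ is admissible. Without Steiner points, taking $b=0$ in \eqref{eq:K} gives $1+1/\alpha\le\alpha$, or equivalently $\alpha(\alpha-1)\ge1$.

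\begin{lemma}\label{lem:reroute}
If $d(f,v)\le\kappa\,d(f,t)$, then $c(x,v)-\beta c(x,t)\le\eta\,(\beta c(x,f)-c(x,t))$ for every $x$.
\end{lemma}
\begin{proof}
With $a=d(x,f)$ and $b=d(x,t)$ we have $d(x,v)\le a+\kappa(a+b)$. Apply \eqref{eq:K}.
\end{proof}

\paragraph{A center determines its cluster.}
For distinct $g,s\in F$ let
\[
N(g,s)=\{x\in X:\ \alpha\,d(x,g)<d(x,s)\},\qquad V(g,s)=\sum_{x\in N(g,s)}h_{g,s}(x).
\]
Here $h_{g,s}(x)=c(x,s)-\beta c(x,g)$ in the Steiner case, and without Steiner points
\[
h_{g,s}(x)=\min\Bigl\{c(x,s)-\beta c(x,g),\ \bigl(\beta c(x,X\setminus N(g,s))-c(x,g)\bigr)^+\Bigr\}.
\]
In both cases $h_{g,s}\ge0$ on $N(g,s)$. One can think of $V(g,s)$ as an estimate of the cost of closing $g$ when $s$ is known to be open.

Let $(t_1,t_2)$ minimize $V$ over ordered pairs of distinct true centers, and put $\nu=V(t_1,t_2)$. We call $t_1$ and $t_2$ the \emph{anchors}; the algorithm will guess them. The \emph{candidate cluster} of $s\in F$ is
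\begin{equation}\label{eq:C}
C_s=X\setminus\bigcup\{N(g,s):\ g\in F\setminus\{s\},\ V(g,s)\ge\nu\}.
\end{equation}

\begin{lemma}\label{lem:cover}
Let $t\in T$ and $s\in F$. Then $C^*_t\subseteq C_s$ in each of the following cases:
\begin{enumerate}
\item[(i)] $s=t$;
\item[(ii)] $t$ is not an anchor, $C_s\subseteq N(s,t_1)$, and $s$ captures $C^*_t$ via $C_s\cap C^*_t$.
\end{enumerate}
\end{lemma}
\begin{proof}
In case (i) use the standard reference solution. In case (ii) modify it by choosing $(s,C_s\cap C^*_t)$ for $C^*_t$. Either way, $s$ is the reference center of $C^*_t$, the anchors keep their standard pairs, and $u(x)=\beta c(x,\rho(x))$ for $x\notin C_s\cap C^*_t$.

We first show that $\mu(t_1)\le\nu$. By Lemma~\ref{lem:prox}, $C^*_{t_1}\subseteq N(t_1,t_2)$. So it suffices to bound the term of each $x\in C^*_{t_1}$ in $\mu(t_1)$ by $h_{t_1,t_2}(x)$. This term is at most $c(x,t_2)-\beta c(x,t_1)$, which settles the Steiner case. Without Steiner points, let $f$ be the point of $X\setminus N(t_1,t_2)$ nearest to $x$. Then $\rho(f)\ne t_1$, and $\alpha\,d(f,\rho(f))<d(f,t_1)$. Indeed, this is Lemma~\ref{lem:prox}, unless we are in case (ii) and $f\in C_s\cap C^*_t$, when it follows from $C_s\subseteq N(s,t_1)$. Lemma~\ref{lem:reroute} now bounds the term of $x$ by $\beta c(x,f)-c(x,t_1)$, as needed.

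Suppose that some $y\in C^*_t$ is not in $C_s$. Then $y\in N:=N(g,s)$ for some $g\ne s$ with $V(g,s)\ge\nu$. As $N$ is disjoint from $C_s$, we have $u(x)=\beta c(x,\rho(x))$ on $N$.

The point $g$ captures no optimal cluster other than $C^*_t$, via any set. Otherwise we could make it the reference center of that cluster, and Lemma~\ref{lem:prox} would give $\alpha\,d(y,s)<d(y,g)$, whereas $y\in N$. In particular $g$ is not a reference center. So Corollary~\ref{cor:split} applies with $f=g$ and $A=N\setminus C^*_t$. We claim that
\begin{equation}\label{eq:claim}
h_{g,s}(x)\le(u(x)-w(x))^+\qquad\text{for all }x\in N.
\end{equation}
This yields the contradiction $\nu\le V(g,s)<\mu(t_1)\le\nu$.

For $x\in N\cap C^*_t$ we have $u(x)-w(x)=\beta c(x,s)-\beta c(x,g)\ge h_{g,s}(x)$. So let $x\in N\setminus C^*_t$ and $v=\rho(x)$, in which case $u(x)-w(x)=\beta c(x,v)-c(x,g)$. Every reference center $v'\ne s$ has $d(y,v')>\alpha\,d(y,s)$, while $d(y,g)<d(y,s)/\alpha$. Thus $d(g,v')>(\alpha-1/\alpha)\,d(y,s)$ and $d(g,s)<(1+1/\alpha)\,d(y,s)$, and so
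\begin{equation}\label{eq:deep}
d(g,v')>(\alpha-1)\,d(g,s).
\end{equation}

In the Steiner case, scale so that $d(g,s)=1$ and put $a=d(x,g)$. Then $\alpha a<d(x,s)\le1+a$, so $a<1/(\alpha-1)$. By \eqref{eq:deep}, $d(x,v)\ge\alpha-1-a\ge0$. Now \eqref{eq:claim} follows from \eqref{eq:L}.

Without Steiner points, $g$ is a data point and lies in $N$. If $\rho(g)\ne s$, then Lemma~\ref{lem:prox} gives $\alpha\,d(g,\rho(g))<d(g,s)$. This contradicts \eqref{eq:deep}, because $\alpha(\alpha-1)\ge1$. So $g\in C^*_t$, and Lemma~\ref{lem:prox} gives $\alpha\,d(g,s)<d(g,v)$. Hence $d(v,s)<(1+1/\alpha)\,d(v,g)\le\alpha\,d(v,g)$, so $v\in X\setminus N$. Therefore $c(x,X\setminus N)\le c(x,v)$, and \eqref{eq:claim} follows.
\end{proof}

Let the set $Z$ of \emph{candidates} consist of the two anchors and all $s\in F$ such that
\begin{equation}\label{eq:Z}
C_s\ne\emptyset,\qquad \ctr(C_s)=s,\qquad C_s\subseteq N(s,t_1)\setminus(C_{t_1}\cup C_{t_2}).
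\end{equation}

\begin{corollary}\label{cor:cand}
We have $C_t=C^*_t$ for all $t\in T$, and $T\subseteq Z$. Moreover, if $s\in Z$, $C_s$ meets $C^*_t$, and $s$ captures $C^*_t$ via $C_s\cap C^*_t$, then $C^*_t\subseteq C_s$.
\end{corollary}
\begin{proof}
Distinct $v,t\in T$ satisfy $C^*_v\subseteq N(v,t)$ and $V(v,t)\ge\nu$. So $C_t\subseteq C^*_t$, and Lemma~\ref{lem:cover}(i) gives equality. Then \eqref{eq:Z} holds for every true center that is not an anchor. In the last claim, if $s$ is an anchor then $t=s$. Otherwise \eqref{eq:Z} shows that $t$ is not an anchor, and Lemma~\ref{lem:cover}(ii) applies.
\end{proof}

\paragraph{One threshold separates true and false candidates.}
For $s\in Z$ and $O\subseteq F$ put
\[
m_s(x,O)=\beta c(x,O)-c(x,s).
\]
Say that $f\in F$ is \emph{inside} $t\in T$ if it is strictly closer to $t$ than to every other true center, and \emph{outside} $t$ otherwise. Without Steiner points, Lemma~\ref{lem:prox} shows that the points inside $t$ are those of $C^*_t$. In both settings, a point $f$ outside $t$ has $d(f,v)\le\kappa\,d(f,t)$ for some $v\in T\setminus\{t\}$. So if all points of $O$ are outside $t$, Lemmas~\ref{lem:prox} and~\ref{lem:reroute} give
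\begin{equation}\label{eq:margin}
0<c(x,T\setminus\{t\})-\beta c(x,t)\le\eta\,m_t(x,O)\qquad\text{for all }x\in C_t.
\end{equation}

\begin{definition}\label{def:strong}
Given a threshold $\lambda$, a candidate $s$ is \emph{strong against} $O$ if $m_s(x,O)>0$ for all $x\in C_s$ and $\sum_{x\in C_s}m_s(x,O)\ge\lambda$. Let $\mu^*$ be the least closing cost in the standard reference solution. The threshold is \emph{good} if $\lambda\ge\mu^*$ and every $t\in T$ is strong against every set of points outside $t$.
\end{definition}

A candidate that is strong against $O$ is also strong against every subset of $O$.

\begin{fact}\label{fact:list}
Given the anchors, one can compute in polynomial time a list $\Lambda$ that contains a good threshold.
\end{fact}
\begin{proof}
Without Steiner points, list the numbers $\sum_{x\in C_s}m_s(x,X\setminus C_s)$ for $s\in Z$. By \eqref{eq:margin}, the least of those with $s\in T$ is good. In the Steiner case, \eqref{eq:margin} shows that every $\lambda\in[\mu^*,\mu^*/\eta]$ is good. Now $\mu^*$ is a sum of at most $n$ positive terms of the form $c(x,f)-\beta c(x,g)$, so it is within a factor $n$ of the largest. It suffices to list $\eta^{-i}(c(x,f)-\beta c(x,g))$ for all $x\in X$, $f,g\in F$ and $0\le i\le\lceil\log_{1/\eta}n\rceil$.
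\end{proof}

\begin{lemma}\label{lem:false}
If $\lambda$ is good, no $z\in Z\setminus T$ is strong against $T$.
\end{lemma}
\begin{proof}
Suppose $z$ is. If no $C^*_t$ meeting $C_z$ is captured by $z$ via $C_z\cap C^*_t$, apply Corollary~\ref{cor:split} to the standard reference solution with $f=z$ and $A=C_z$. It gives $\sum_{x\in C_z}m_z(x,T)<\mu^*\le\lambda$, a contradiction.

So some such $C^*_t$ is captured, and $C^*_t\subseteq C_z$ by Corollary~\ref{cor:cand}. Make $z$ the reference center of $C^*_t$. For $x\notin C^*_t$, Lemma~\ref{lem:prox} gives $\beta c(x,T)<c(x,z)$. Thus $m_z(x,T)<0$, and so $x\notin C_z$. Hence $C_z=C^*_t$ and $z=\ctr(C_z)=t$, again a contradiction.
\end{proof}

\subsection{The Algorithm}\label{sec:alg}

Lemma~\ref{lem:false} recognizes false candidates, but its test refers to the unknown set $T$. The order in which we examine pairs removes this circularity. If $z$ is inside $t$, then all other true centers are farther from $z$ than $t$ is. By handling long pairs first, we will have recorded all of them by the time we compare $z$ with $t$. The algorithm appears in Figure~\ref{fig:alg}. The next two lemmas concern the run with the correct anchors and a good threshold.

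\begin{figure}[ht]
\fbox{\begin{minipage}{0.96\textwidth}
For each ordered pair $(t_1,t_2)$ of distinct points of $F$, set $\nu=V(t_1,t_2)$ and compute the sets $C_s$ by \eqref{eq:C}, the set $Z$ by \eqref{eq:Z}, and the list $\Lambda$. For each $\lambda\in\Lambda$ do the following.
\begin{enumerate}
\item Set $O_s=\emptyset$ for all $s\in Z$. Go over the ordered pairs $(s,z)$ of distinct candidates by non-increasing $d(s,z)$, and add $z$ to $O_s$ if $z$ is strong against $O_z\cup\{s\}$. Abandon the run if some $O_s$ ends up empty.
\item Call $s\in Z$ a \emph{finalist} if it is strong against $O_s$ and no $z\in O_s$ has $C_z\subseteq C_s$. Call two distinct finalists $s,t$ \emph{rivals} if $s\notin O_t$ and $t\notin O_s$.
\item Call a finalist $t$ a \emph{winner} if $\Delta(t,s)>0$ for each of its rivals $s$, where
\[
\Delta(t,s)=\sum_{x\in C_t\setminus C_s}m_t(x,O_t)-\sum_{x\in C_s\setminus C_t}m_s(x,O_s)+\beta\sum_{x\in C_s\cap C_t}\bigl(c(x,s)-c(x,t)\bigr).
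\]
If there are exactly $k$ winners, record the assignment of each point to its nearest winner.
\end{enumerate}
Return the partition induced by the cheapest recorded assignment.
\end{minipage}}
\caption{\label{fig:alg}The algorithm. The cases with and without Steiner points differ only in the definitions of $V$ and $\Lambda$.}
\end{figure}

\begin{lemma}\label{lem:sweep}
Let $t\in T$. Throughout Step~1, all points of $O_t$ are outside $t$. If $s\in Z$ is outside $t$, then $t$ is added to $O_s$ when the pair $(s,t)$ is examined.
\end{lemma}
\begin{proof}
We prove both claims, for all true centers together, by induction on the number of pairs examined. Consider a pair $(s,t)$ with $s$ outside $t$. By induction, all points of $O_t\cup\{s\}$ are outside $t$. Since $\lambda$ is good, $t$ is added to $O_s$.

Next consider a pair $(t,z)$ with $z\ne t$ inside $t$, so that $z\notin T$. For every $v\in T\setminus\{t\}$, the point $z$ is outside $v$ and $d(z,v)>d(z,t)$. So $(z,v)$ was examined earlier, and $v\in O_z$. Thus $O_z\cup\{t\}\supseteq T$, and by Lemma~\ref{lem:false}, $z$ is not added to $O_t$.
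\end{proof}

\begin{lemma}\label{lem:win}
The run is not abandoned, and its set of winners is $T$.
\end{lemma}
\begin{proof}
A candidate is inside at most one of the $k\ge2$ true centers, so no $O_s$ ends up empty.

Every $t\in T$ is a finalist. It is strong against $O_t$ by Lemma~\ref{lem:sweep}. Suppose that some $z\in O_t$ has $C_z\subseteq C_t$. Then $z\notin T$, and $z$ is strong against $\{t\}$ because it was added to $O_t$. Since $c(x,t)=c(x,T)$ on $C_z$, it is strong against $T$, contrary to Lemma~\ref{lem:false}.

By Lemma~\ref{lem:sweep}, no two true centers are rivals. Now let $s\notin T$ be a finalist. By Lemma~\ref{lem:false}, some $t\in T$ is missing from $O_s$. Lemma~\ref{lem:sweep} then shows that $s$ is inside $t$, that $T\setminus\{t\}\subseteq O_s$, and that $s\notin O_t$. So $t$ is the one true center that is a rival of $s$. As $\Delta(s,t)=-\Delta(t,s)$, it remains to prove that $\Delta(t,s)>0$.

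We apply Lemma~\ref{lem:exchange} to the standard reference solution, with $f=s$ and $A=C_s\setminus C_t$. To check its hypothesis, suppose that $s$ captures some $C^*_v$ meeting $A$ via $A\cap C^*_v=C_s\cap C^*_v$. Corollary~\ref{cor:cand} gives $C_v\subseteq C_s$. But $v\in O_s$, so $s$ would not be a finalist.

Let $\sigma$ send $C_s$ to $s$, send each point of $C_t\setminus C_s$ to its nearest center in $T\setminus\{t\}$, and leave all other points in place. One of its parts is $C_s$, which is not an optimal cluster because $\ctr(C_s)=s\notin T$. Hence
\[
0<\sum_{x\in C_t\setminus C_s}\bigl(c(x,T\setminus\{t\})-\beta c(x,t)\bigr)-\sum_{x\in C_s\setminus C_t}m_s(x,T)+\beta\sum_{x\in C_s\cap C_t}\bigl(c(x,s)-c(x,t)\bigr).
\]
By \eqref{eq:margin}, each term of the first sum is at most $m_t(x,O_t)$. In the second sum, the true center of $x$ lies in $O_s$, so $m_s(x,T)\ge m_s(x,O_s)$. The right-hand side is therefore at most $\Delta(t,s)$.
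\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Run the algorithm with the admissible $\alpha$ given by Fact~\ref{fact:adm}. There are polynomially many runs, and each takes polynomial time. By Fact~\ref{fact:list}, one of them has the correct anchors and a good threshold. By Lemma~\ref{lem:win}, that run records an assignment of cost $\Phi(\Copt)$. The cheapest recorded assignment then induces $\Copt$, by Fact~\ref{fact:basic}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ext}(a)]
Let $F_0$ be the set of means of multisets of $q=120$ data points. As observed by Inaba, Katoh and Imai~\cite{IKI}, the mean of $q$ independent uniform samples from a set $C$ has expected cost $(1+1/q)\operatorname{opt}(C)$ as a center for $C$, where $\operatorname{opt}(C)$ is the cost of the centroid. Take any $2.29$-perturbation on $X\times F_0$, and extend it by $d'=2.3\,d$ on all other pairs. Every cluster $C$ has a center in $F_0$ of perturbed cost at most $2.29^2(1+1/q)\operatorname{opt}(C)\le2.3^2\operatorname{opt}(C)$, and no center outside $F_0$ does better. So restricting the centers to $F_0$ changes the perturbed cost of no partition. The restricted instance is therefore $2.29$-perturbation resilient with the same optimal clustering, and Theorem~\ref{thm:main} applies.
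\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ext}(b)]
Both values of $\alpha$ are admissible, since \eqref{eq:K} only gets easier as $\alpha$ grows. We now discount pairs in both directions, and Fact~\ref{fact:basic} holds for such perturbations. A cheapest assignment sends each of its centers to itself, so it serves every optimal cluster from one of that cluster's points. Hence discounts between different optimal clusters do not affect $\Phi'(\Copt)$. Also, any assignment that sends a point to a center in another optimal cluster costs more than $\Phi'(\Copt)$.

Say now that $f$ captures $C$ via $A$ if $f\in C$ and $f$ is a best center for $C$, among the points of $C$, once the pairs $\{x,f\}$ with $x\in A$ are discounted. A reference solution then costs $\Phi'(\Copt)$ even if all pairs between different clusters are discounted too. So Lemma~\ref{lem:prox} holds, and Lemma~\ref{lem:exchange} and Corollary~\ref{cor:split} hold whenever $A$ avoids the optimal cluster containing $f$. This covers their uses in Lemmas~\ref{lem:cover} and~\ref{lem:win}.

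Only Lemma~\ref{lem:false} needs a change. Put $e_s=(\beta-1)\max_{x\in C_s}c(x,s)$, and in Definition~\ref{def:strong} require the sum to be at least $\lambda+e_s$. Let $z\in Z\setminus T$ lie in $C^*_t$, and note that $z\in C_z$ by \eqref{eq:C}. If $z$ captures $C^*_t$ via $C_z\cap C^*_t$, argue as before. Otherwise, discount all pairs between different clusters and all $\{x,z\}$ with $x\in C_z$. The best center in $C^*_t$ is some $f\ne z$. In its cost only the term of $z$ can be discounted, and only if $f\in C_z$. So $\Phi'(\Copt)\ge\beta\,\Phi(\Copt)-e_z$. The assignment in the proof of Corollary~\ref{cor:split} now gives $\sum_{x\in C_z}m_z(x,T)<\mu^*+e_z$, which proves Lemma~\ref{lem:false}.

Finally, let $\Lambda$ list the numbers $\sum_{x\in C_s}m_s(x,X\setminus C_s)-e_s$. The least of those with $s\in T$ is good, provided that the number for each $t\in T$ is at least its standard closing cost $\mu(t)$. To verify this, put
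\[
\psi(a,b)=\beta a^p+(\beta-1)b^p-((1+\kappa)a+\kappa b)^p\ge0,\qquad a_x=d(x,X\setminus C_t).
\]
By the proof of Lemma~\ref{lem:reroute}, $m_t(x,X\setminus C_t)$ exceeds the term of $x$ in $\mu(t)$ by at least $\psi(a_x,d(x,t))$. We must show that these excesses add up to at least $e_t$. If $C_t=\{t\}$ then $e_t=0$. Otherwise let $y\in C_t$ be farthest from $t$, and scale so that $d(y,t)=1$ and $e_t=\beta-1$. A data point $f\notin C_t$ with true center $v$ satisfies $\alpha<d(y,v)\le d(y,f)+d(f,t)/\alpha$. Since $|d(y,f)-d(f,t)|\le1$, this gives $a_y>\alpha-1$ and $a_t>\alpha(\alpha-1)/(\alpha+1)$.

For $p=1$ and $\alpha=1.9$ we have $\psi(a,b)\ge0.373(a+b)$, so $\psi(a_y,1)+\psi(a_t,0)\ge0.373\,(1.9+0.58)>0.9=e_t$. For $p=2$ and $\alpha=1.95$ we have $\psi(a,b)\ge1.51a^2-1.56ab+2.53b^2$, with $a_y>0.95$ and $a_t>0.62$. So $\psi(a_y,1)+\psi(a_t,0)\ge2.41+0.58>2.8025=e_t$.
\end{proof}

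\subsection{Some Natural Barriers}\label{sec:barriers}

Call an instance \emph{$r$-locally $\alpha$-resilient} if it has an optimal clustering $\Copt$, with centers $T$, such that Fact~\ref{fact:basic} holds for all assignments using at most $r$ centers outside $T$. The proof of Theorem~\ref{thm:main} through Lemma~\ref{lem:win} never uses more than two such centers. So our algorithm finds an optimal solution of every $2$-locally $\alpha$-resilient instance, for the same values of $\alpha$. For $k$-median without Steiner points, this is best possible.

\begin{theorem}\label{thm:hard}
Fix $r\ge1$ and $1<\alpha<(1+\sqrt5)/2$. It is \NP-hard to solve $r$-locally $\alpha$-resilient $k$-median instances without Steiner points. With Steiner points, the same holds for every $1<\alpha<2$.
\end{theorem}
\begin{proof}
We first show that the following problem is \NP-hard for every fixed $L\ge3$. There are $k$ elements of each of $L$ colors, and $m$ sets, each containing one element of each color. Every element is in at most three sets, and two sets share at most one element. The question is whether some $k$ sets cover all elements; we call such sets a \emph{matching}.

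Start from three-dimensional matching with each element in at most three triples~\cite{GJ}, and replace each element of the third color by $L-2$ copies of distinct colors. Then, for each set $\{u_1,\dots,u_L\}$, where $u_i$ has color $i$, add new elements $x_{ij}$ of color $i+j$ modulo $L$, for $1\le i\le L$ and $1\le j<L$. Replace the set by the rows $\{u_i,x_{i1},\dots,x_{i,L-1}\}$ and the columns $\{x_{1j},\dots,x_{Lj}\}$. An exact cover must use all the rows and no column, or all the columns and no row. So the answer is unchanged, and the new system has the required form.

Consider the case without Steiner points. We may assume $\alpha\ge3/2$. As $\alpha(\alpha-1)<1$, there is a rational $\delta$ with $2\alpha-2<\delta<2/\alpha$, and then $1<\delta<4/3$. The data points are the elements and the sets. Join each set to its elements by edges of length $1$, and join sets with the same element of the first color by edges of length $\delta$. Use shortest-path distances, truncated at $3$. An element is then at distance at least $1+\delta$ from any set not containing it. Two elements are at distance $2$ if they share a set, and $3$ otherwise.

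A matching, used as the set of centers, costs $kL+(m-k)\delta$. If $k$ centers include $q$ elements, then the elements pay at least $2(kL-q)-(k-q)L=kL+q(L-2)$. The sets pay at least $(m-k+q)\delta-3q(\delta-1)\ge(m-k)\delta$. So the optimum is at least $kL+(m-k)\delta$, with equality exactly when a matching exists. It remains to show that if a matching $T$ exists, and $L$ is large in terms of $r$ and $\alpha$, then the instance is $r$-locally $\alpha$-resilient.

Let $\tau$ assign each point to its nearest center in $T$. Let $\sigma\ne\tau$ be an assignment whose centers outside $T$ are $q_1$ sets and $q_2$ elements, with $q=q_1+q_2\le r$. We show that
\begin{equation}\label{eq:hard}
\sum_{x:\,\sigma(x)\ne\tau(x)}\bigl(d(x,\sigma(x))-\alpha\,d(x,\tau(x))\bigr)>0.
\end{equation}
This suffices, as it makes $\sigma$ costlier than $\tau$ under every perturbation. We always have $\alpha\,d(x,\tau(x))\le\alpha\delta<2$, and $x$ is at distance at least $2$ from the other centers in $T$. So \eqref{eq:hard} holds if $q=0$.

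Let $q\ge1$. A negative term comes from a point at distance less than $2$ from a new center. For a new set, these points are its $L$ elements and at most three sets. For a new element, there are at most four such points. So the negative terms total at least $-q_1L(\alpha-1)-8q$.

On the other hand, $\sigma$ leaves at least $q$ sets of $T$ unused; fix $q$ of them. In each, all but at most $q$ elements are at distance at least $2$ from every center of $\sigma$. At least $q_1$ of them contain no new center as an element. In each of these, all but at most $3q$ elements are at distance at least $1+\delta$ from every center of $\sigma$. The positive terms thus total at least $(L-3q)\bigl(q_1(1+\delta-\alpha)+q_2(2-\alpha)\bigr)$. Altogether, the sum in \eqref{eq:hard} is at least
\[
L\bigl(q_1(2+\delta-2\alpha)+q_2(2-\alpha)\bigr)-O(r^2),
\]
which is positive for large $L$.

With Steiner points, let $X$ be the elements and $F$ the sets, and omit the edges of length $\delta$. The optimum is at least $kL$, with equality exactly when a matching exists. The same count applies with $q_2=0$ and with $3$ in place of $1+\delta$. It bounds the sum in \eqref{eq:hard} from below by $Lq(4-2\alpha)-O(r^2)$.
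\end{proof}

Theorem~\ref{thm:hard} concerns local resilience only. It does not show that fully resilient instances are hard below the golden ratio.

\section{Open Problems}

The main question left open is the true threshold for $k$-median without Steiner points. By Theorem~\ref{thm:hard}, going below $(1+\sqrt5)/2$ requires comparing the optimum with solutions that differ from it in an unbounded number of centers. Rounding a linear program is one natural source of such solutions.

With Steiner points, even the local threshold for $k$-median is only known to lie between $2$ and $2.21$. Inequality \eqref{eq:K} holds for every $\alpha>2$, so the gap is due entirely to the use of \eqref{eq:L} in Lemma~\ref{lem:cover}. Can the candidate clusters be built without it?

Finally, our perturbations may violate the triangle inequality. Is some factor below $2$ enough when resilience is assumed only for metric perturbations, as in~\cite{AMM}?

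\end{document}
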